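# Einstein spacetimes with non-geodesic multiple WANDs in six and seven dimensions

Claude

*Autonomous unpublished manuscript*

## Summary

Durkee and Reall showed that an Einstein spacetime with a non-geodesic multiple Weyl aligned null direction (WAND) is foliated by umbilic Lorentzian submanifolds of constant curvature. They found all such spacetimes in five dimensions, and left the six-dimensional problem open. We give the local classification whenever the foliation has codimension at most four, which covers every case in six and seven dimensions. In six dimensions the spacetime is always a warped product with a constant curvature fibre. In seven dimensions there are three further families, built from Einstein, Sasaki–Einstein and Ricci-flat Kähler manifolds.

## 1 Introduction

In four dimensions, the Goldberg–Sachs theorem [1] forces a repeated principal null direction of an Einstein spacetime to be geodesic. Its higher-dimensional counterpart, a multiple WAND [2], can fail to be geodesic [3]. The geodesic part of the theorem is replaced by the following result.

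**Theorem 1 (Durkee & Reall [4,5]).** *If an Einstein spacetime has a non-geodesic multiple WAND, then it carries a totally umbilic foliation whose leaves are Lorentzian, of constant curvature and of dimension $p\ge3$. Every null vector tangent to a leaf is a multiple WAND.*

Refs. [4,5] list all such spacetimes in dimension $d=5$, and those with $d=6$, $p=4$. For $d=6$, $p=3$ they leave two questions open:

- Is the distribution orthogonal to the leaves always integrable? They prove this except when $\Phi_{ij}=C_{0i1j}$ has eigenvalues $0,0,\phi,-\phi$.
- Do the symmetries of the leaves extend to the spacetime?

Later work has mainly concerned the optical matrix of a *geodesic* multiple WAND [6–8], and six-dimensional metrics for which this matrix is non-degenerate [9]. We know of no classification in the non-geodesic case for $d>5$.

We write the Einstein equation as $R_{\mu\nu}=(d-1)\lambda g_{\mu\nu}$, and let $q=d-p$ be the codimension of the foliation. Our main result is the following.

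**Theorem 2.** *Let $g$ be an Einstein spacetime metric with nowhere vanishing Weyl tensor and a nowhere geodesic multiple WAND. Suppose that $q\le4$. Near each point of an open dense set, $g$ has one of the following forms.*

**(i)** *$g=g_B+f^2g_L$, where $g_B$ is Riemannian, $f$ is a function on $B$, and $g_L$ is a Lorentzian metric of constant curvature and dimension $p$.*

**(ii)** *$g=g_L+f^2g_\Sigma$, where $g_L$ has constant curvature $\lambda$ and $f$ is a function on $L$ with $\nabla df=-\lambda fg_L$. The metric $g_\Sigma$ has Ricci tensor $(\dim\Sigma-1)c_0\,g_\Sigma$, where $c_0=|df|^2+\lambda f^2$ is constant, and $\Sigma$ is one of:*

- *(a) a Riemannian 4-manifold;*
- *(b) a Sasaki–Einstein 5-manifold, Riemannian with $c_0=1$ or Lorentzian with $c_0=-1$;*
- *(c) a 3-Sasakian 7-manifold, with $c_0=1$.*

**(iii)** *$g=g_0$ with $\lambda=0$, or $g=dt^2+e^{2t/l}g_0$ with $\lambda=-1/l^2$, where*
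$$g_0=2\,dr\,(dw+A)+dx^Idx^I+(1+r^2)\,h .$$
*Here $h$ is a Ricci-flat Kähler metric in four real dimensions with Kähler form $\omega$, and $dA=2\omega$.*

*Forms (ii) and (iii) are needed only if $q=4$. Conversely, every Einstein metric of form (i) has a non-geodesic multiple WAND. Every Lorentzian metric of form (ii) or (iii) with $d\ge7$ is Einstein and has one.*

In (b) and (c) we mean that the cone $c_0\,d\varrho^2+\varrho^2g_\Sigma$ is locally Ricci-flat (pseudo-)Kähler or hyperkähler, respectively. Since $q\le d-3$, we obtain:

**Corollary 3.** *In six dimensions only (i) occurs, so both questions above have the answer yes. In seven dimensions the complete list is (i), (iia), (iib) and (iii).*

Two of our results hold in every dimension. They involve tensors $Q$ and $Z$ that are built from the Weyl tensor in Section 2.

**Theorem 4.** *Consider an Einstein spacetime of any dimension with a non-geodesic multiple WAND.*

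*(a) $Q$ is not tracefree and of rank two on any open set. In particular, the exceptional case of [4,5] does not occur.*

*(b) The metric has form (i) on any open set where $Q$ is definite, or where the map $C\mapsto Z(Ce_\alpha,\cdot,e_\alpha,\cdot)$ on endomorphisms is injective.*

The new content of Theorem 2 is that the list is complete; its ingredients are known. The warping in (ii) is of Brinkmann type [10]. Alt [11] studied Riemannian Einstein metrics whose Weyl tensor has a kernel, including Sasaki–Einstein metrics. The six-dimensional part of $g_0$ is a degenerate Taub–NUT metric [12,13]. Our main tool, the splitting tensor and its Riccati equation, comes from the theory of curvature nullity (see [14]).

Section 2 gives the structure equations, and Section 3 their algebraic consequences. Section 4 proves Theorem 4 and settles $q\le3$. Sections 5 and 6 treat $q=4$.

## 2 The foliation and its structure equations

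Let $D$ be tangent to the leaves and $H=D^\perp$. The letters $S,T$ denote sections of $D$, and $X,Y,U,V$ sections of $H$, which we call horizontal. Frames $e_A$ of $D$ and $e_\alpha$ of $H$ are orthonormal, and repeated indices are summed. The metric is extended complex bilinearly, and is used to identify vectors with covectors. We set $R(a,b,c,e)=\langle R(a,b)e,c\rangle$ and
$$(h\bullet k)(a,b,c,e)=h(a,c)k(b,e)+h(b,e)k(a,c)-h(a,e)k(b,c)-h(b,c)k(a,e).$$

Every case distinction below is algebraic. Each open set therefore contains a smaller one on which a single case holds and all ranks are constant. We pass to such sets without comment.

We need the following precise form of Theorem 1 [4, Section 4]. The Weyl tensor satisfies
$$C_{ABCD}=-2\Phi\,\eta_{A[C}\eta_{D]B},\qquad C_{A\alpha B\beta}=\eta_{AB}\Phi_{\alpha\beta},\qquad C_{ABC\alpha}=C_{AB\alpha\beta}=C_{A\alpha\beta\gamma}=0,$$
with $\Phi_{\alpha\beta}$ symmetric and $\Phi$ constant on each leaf. Moreover, no non-zero $X$ obeys $C_{\alpha\beta\gamma\delta}X_\delta=2\Phi_{\gamma[\alpha}X_{\beta]}$.

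Put $Q_{\alpha\beta}=\Phi_{\alpha\beta}+\Phi\delta_{\alpha\beta}$, extended by zero on $D$, and $K=\lambda-\Phi$. Then
$$R=Z+g\bullet\left(Q+\tfrac12Kg\right),\tag{2.1}$$
where $Z$ is a horizontal algebraic curvature tensor. The last condition above says that **$Z$ has no kernel**: $Z(X,\cdot,\cdot,\cdot)=0$ implies $X=0$. With $m=d-2$, the Einstein equation gives
$$\Theta:=\operatorname{Ric}Z=-mQ,\qquad \operatorname{tr}Q=(d-1)(\lambda-K).\tag{2.2}$$

Define the mean curvature $\tau$ and the *splitting tensor* $B$ by
$$(\nabla_ST)^H=\langle S,T\rangle\tau,\qquad B_TX=(\nabla_XT)^H .$$
For null $T$, $B_T$ is the horizontal block of the optical matrix of $T$. Note that $\langle[X,Y],T\rangle=\langle B_TY,X\rangle-\langle B_TX,Y\rangle$. We also use $\nabla$ for the connections induced on $D$ and $H$.

### 2.1 Bianchi identity

Let $\mathcal Y(a,b,c)=\nabla_a(Q+\frac12Kg)(b,c)-(a\leftrightarrow b)$. The Bianchi identity for (2.1) is
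$$\mathfrak S_{abc}(\nabla_aZ)(b,c,e,f)=\mathfrak S_{abc}\big[\langle a,e\rangle\mathcal Y(b,c,f)-\langle a,f\rangle\mathcal Y(b,c,e)\big],$$
where $\mathfrak S$ is the cyclic sum. Since $K$ is constant on leaves, $\mathcal Y(S,T,\cdot)=0$. The components $(a,b,c,e)=(S,T,X,S')$ then give $\mathcal Y(T,X,\cdot)=0$, that is,
$$dK=-2Q\tau,\qquad \nabla_TQ=-QB_T.\tag{2.3}$$
So $QB_T$ is symmetric, and tracefree by (2.2). The components $(T,X,Y,U,V)$ and $(S,X,Y,T,U)$ give
$$(\nabla_TZ)(X,Y,U,V)=-Z(B_TX,Y,U,V)-Z(X,B_TY,U,V),\tag{2.4}$$
$$\mathcal Y(X,Y,U)=-Z(X,Y,\tau,U).\tag{2.5}$$
The horizontal components become
$$\mathfrak S_{XYU}(\nabla_XZ)(Y,U,V,V')=-\mathfrak S_{XYU}\big[\langle X,V\rangle Z(Y,U,\tau,V')-\langle X,V'\rangle Z(Y,U,\tau,V)\big].\tag{2.6}$$
Tracing (2.5) and (2.6), and using (2.2) and (2.3), we find
$$(\nabla_\alpha Q)e_\alpha=(p+1)Q\tau,\qquad(\nabla_\alpha Z)(X,Y,e_\alpha,U)=(p+1)Z(X,Y,\tau,U).\tag{2.7}$$

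### 2.2 Ricci identity

The horizontal parts of $R(T,X)S$ and $R(X,Y)T$ give the Riccati and Codazzi equations
$$(\nabla_TB)_S+B_SB_T=\langle S,T\rangle N,\qquad N:=\nabla\tau-\tau\otimes\tau-K-Q,\tag{2.8}$$
$$(\nabla_XB)_TY-(\nabla_YB)_TX=\langle[X,Y],T\rangle\,\tau.\tag{2.9}$$
The induced connections on $H$ and $D$ have curvatures
$$R^H(X,Y)U=R(X,Y)U+\langle B^AY,U\rangle B_AX-\langle B^AX,U\rangle B_AY,\tag{2.10}$$
$$\langle R^D(X,Y)S,T\rangle=\langle B_TX,B_SY\rangle-\langle B_SX,B_TY\rangle.\tag{2.11}$$

We shall use a standard criterion [15]. Two complementary orthogonal foliations define a local warped product if one is totally geodesic and the other is umbilic with parallel mean curvature.

**Lemma 5.** *If $B=0$ on an open set, then the metric has form (i) there.*

*Proof.* The distribution $H$ is integrable and totally geodesic. The horizontal part of $R(S,T)S'$ vanishes, and it equals $\langle T,S'\rangle\nabla_S\tau-\langle S,S'\rangle\nabla_T\tau$. So $\tau$ is parallel along the leaves, and the criterion applies. □

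### 2.3 A modified connection

Many terms in $\tau$ are absorbed by the metric connection on $H$ given by
$$\hat\nabla_XY=\nabla_XY+\tau(Y)X-\langle X,Y\rangle\tau,\qquad\hat\nabla_T=\nabla_T .$$
Substitution in (2.6), (2.7) and (2.9) gives
$$\mathfrak S(\hat\nabla_XZ)(Y,U,\cdot,\cdot)=2\,\mathfrak S\,\tau(X)Z(Y,U,\cdot,\cdot),$$
$$(\hat\nabla_\alpha Z)(X,Y,e_\alpha,U)=d\,Z(X,Y,\tau,U)+\tau(Y)\Theta(X,U)-\tau(X)\Theta(Y,U),$$
$$(\hat\nabla_XB)_TY-(\hat\nabla_YB)_TX=\tau(B_TY)X+\tau(X)B_TY-(X\leftrightarrow Y).\tag{2.12}$$
We use the first two only when $Z(X,Y,\cdot,\cdot)=0$. In that case the 2-forms $\Xi_V=(\hat\nabla_VZ)(X,Y,\cdot,\cdot)$ satisfy
$$\mathfrak S\,\Xi_V(U,U')=0,\qquad\Xi_{e_\alpha}(e_\alpha,U)=\tau(Y)\Theta(X,U)-\tau(X)\Theta(Y,U).\tag{2.13}$$
Finally, (2.8) and (2.10) show that the curvature of $\hat\nabla$ obeys
$$\hat R(X,Y)U\equiv Z(X,Y)U\quad\text{modulo } X,\ Y,\ B_AX,\ B_AY,\ NX,\ NY.\tag{2.14}$$

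## 3 Algebraic restrictions on the optics

Let $\mathcal M$ be the space of endomorphisms $C$ of $H$ that satisfy
$$\mathfrak S_{XYU}\,Z(X,Y,CU,\cdot)=0,\qquad Z(Ce_\alpha,\cdot,e_\alpha,\cdot)=0 .$$
We call these the *cyclic* and *trace* identities. The first is the familiar curvature condition for a Codazzi tensor [16].

**Lemma 6.** *If $T$ is null, then all positive powers of $B_T$ lie in $\mathcal M$. Hence $B_T\in\mathcal M$ for every $T$.*

*Proof.* Work in a parallel frame along the null geodesic of the leaf with tangent $T$, and put $J=1+sB_T(0)$. Equations (2.8), (2.3) and (2.4) integrate to $B_T(s)=B_T(0)J^{-1}$, $Q_s=Q_0J^{-1}$ and
$$Z_s(X,Y,U,V)=Z_0(J^{-1}X,J^{-1}Y,U,V)=Z_0(X,Y,J^{-1}U,J^{-1}V).\tag{3.1}$$
The second equality follows from pair symmetry. The first Bianchi identity for $Z_s$ says that $J^{-1}$ obeys the cyclic identity for $Z_0$. Equation (2.2) says that $Z_0(J^{-1}e_\alpha,\cdot,e_\alpha,\cdot)$ is independent of $s$. Expanding in $s$ proves the first claim. The second follows because null vectors span $D$. □

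**Lemma 7.** *No element of $\mathcal M$ has rank one.*

*Proof.* Let $CU=\langle y,U\rangle x$. The cyclic identity gives $Z(X,Y,x,\cdot)=0$ for $X,Y\perp y$. The trace identity gives $Z(y,\cdot,x,\cdot)=0$. So $x$ lies in the kernel of $Z$. □

**Lemma 8.** *Suppose that $q\le4$, $Q\ne0$, and $B_T\neq0$ for some null $T$. Then one of the following holds.*

*(A) $Q$ is tracefree and of rank two.*

*(B) $q=4$ and $Z=(e\otimes e)\bullet h$, with $e$ a unit vector and $h$ non-degenerate on $e^\perp$.*

*(C) $q=4$ and there is exactly one real plane $E$ with $Z(E,E,\cdot,\cdot)=0$. Moreover $B_T=u\otimes\zeta+\bar u\otimes\bar\zeta$, where $u,\bar u$ span $E$, the covector $\zeta$ is null, and $\zeta(\bar u)=0$. There are two subcases.*

- *(C1) $B_T$ annihilates $E^\perp$.*
- *(C2) There is a frame $v,\bar v,u,\bar u$, with dual coframe $\chi,\bar\chi,\chi',\bar\chi'$, such that*
$$Z=\varphi\,F\otimes F+\bar\varphi\,\bar F\otimes\bar F+\kappa\,G\otimes G,\qquad F=\chi\wedge\chi',\quad G=\chi\wedge\bar\chi,\quad\varphi\kappa\ne0.\tag{3.2}$$
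*Either $\zeta\propto\chi$, or else $\zeta\propto\chi'$ and $\langle\chi',\chi\rangle=0\neq\langle\chi',\bar\chi\rangle$.*

*Proof.* Put $C=B_T$. Since $\Theta\neq0$, the identity is not in $\mathcal M$. So $C$ is singular by Lemma 6, and it has rank two or three by Lemma 7.

*Rank three.* Here $q=4$. The eigenvalue zero is algebraically simple, since otherwise some polynomial in $C$ without constant term would have rank one. So $\mathcal M$ contains a projection $P$ onto a hyperplane $e^\perp$, along some vector $e'$.

The cyclic identity for $1-P$ gives $Z(X,Y,e',\cdot)=0$ for $X,Y\in e^\perp$. The trace identity for $P$ then gives $Z(Pe_\alpha,X,Pe_\alpha,Y)=0$. Thus the restriction of $Z$ to the three-dimensional space $e^\perp$ is Ricci-flat for a positive definite metric, and so vanishes. Hence $Z=(e\otimes e)\bullet h$. As $Z$ has no kernel, this is case (B).

*Rank two.* Write $C=u\otimes\zeta+\bar u\otimes\bar\zeta$ with $\zeta$ null, and let $E=\operatorname{im}C$. Let $y$ be the vector dual to $\zeta$, normalized by $\zeta(\bar y)=1$. For $U,U'\in\ker C$ the cyclic identity gives
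$$Z(U,U',u,\cdot)=0,\qquad Z(y,U,u,\cdot)=Z(\bar y,U,\bar u,\cdot).$$
The trace identity gives $Z(y,\cdot,u,\cdot)+Z(\bar y,\cdot,\bar u,\cdot)=0$. Together these imply
$$Z(U,U',u,\cdot)=0,\qquad Z(y,\cdot,u,\cdot)=0.\tag{3.3}$$

The same argument applies to $C^2$, so (3.3) also holds with $Cu$ in place of $u$. If $\bar\zeta(u)\neq0$, it therefore holds with $\bar u$ in place of $u$. Combined with the conjugate of (3.3), this puts $\bar u$ in the kernel of $Z$. Hence $\zeta(\bar u)=0$.

By (3.3), each 2-form $Z(u,V,\cdot,\cdot)$ is divisible by $\zeta$ and annihilated by $y$. The form $Z(u,\bar u,\cdot,\cdot)$ also has the conjugate properties, so it vanishes. The first Bianchi identity then makes $Z(u,V,\bar u,V')$ symmetric in $V,V'$. This expression vanishes for $V'\in\ker\zeta$ and, by conjugation, for $V\in\ker\bar\zeta$. It therefore vanishes identically. So the forms $Z(u,V,\cdot,\cdot)$ are annihilated by both $y$ and $\bar u$.

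Suppose first that $y\propto\bar u$. Then $\ker C=E^\perp$. Subtracting the components that involve $u$ or $\bar u$ leaves a curvature tensor on $E^\perp$, so
$$Z=(\zeta\otimes\zeta)\bullet k+\text{c.c.}+\kappa\,G\otimes G .$$
Here $k\neq0$ is a complex symmetric form on $E^\perp$, and $G$ is an area form on $E^\perp$. The last term is absent if $q=3$.

Suppose instead that $y$ and $\bar u$ are independent. Then $q=4$, and $y$ is not in the complexification of $E$. Each $Z(u,V,\cdot,\cdot)$ is a multiple of the 2-form $F$ with kernel $\operatorname{span}(y,\bar u)$. Pair symmetry gives $Z(u,V,\cdot,\cdot)=\varphi F(u,V)F$ with $\varphi\neq0$. Hence $Z=\varphi F\otimes F+\text{c.c.}+\kappa G\otimes G$, where $G$ has kernel $E$.

In both situations, if $\kappa=0$ then $\Theta$ is the real part of a multiple of $\zeta\otimes\zeta$. This is case (A), so assume $\kappa\neq0$. If $k$ has rank two, then the kernel of $Z$ on bivectors is spanned by $u\wedge\bar u$, and we have (C1).

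In all remaining cases $Z=\varphi F\otimes F+\text{c.c.}+\kappa G\otimes G$ with $F=\chi\wedge\chi'$. Here $\chi$ annihilates $u,\bar u,y$, while $\chi'(u)=1$ and $\chi'(\bar u)=0$. If $\chi$ is a multiple of a real covector, that covector divides $F$, $\bar F$ and $G$, and we have (B). Otherwise we obtain (3.2).

The kernel of $Z$ on bivectors is then spanned by $u\wedge\bar u$, $u\wedge\bar v$ and $\bar u\wedge v$. Its only real decomposable elements are multiples of $u\wedge\bar u$, so $E$ is unique. If $y\propto\bar u$ we have (C1). If not, then $\zeta\propto\chi$ when $\zeta(u)=0$. When $\zeta(u)\neq0$ we may take $\chi'\propto\zeta$, and $\chi(y)=0\neq\bar\chi(y)$. This is (C2). □

## 4 Results in six dimensions

**Proof of Theorem 4.** (a) Suppose that $Q$ is tracefree and of rank two on an open set. Then $K$ is constant by (2.2), so $Q\tau=0$ by (2.3), and $(\nabla_\alpha Q)e_\alpha=0$ by (2.7). Taking the horizontal divergence of $Q\tau=0$ and using (2.8), we get
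$$0=\operatorname{tr}(Q\nabla\tau)=|Q|^2+\operatorname{tr}(QN).$$
Choose $S,T$ with $\langle S,T\rangle=1$, and differentiate $\operatorname{tr}(QB_S)=0$ along $T$. Equations (2.3) and (2.8) give
$$\operatorname{tr}(QN)=2\,Q(B_Se_\alpha,B_Te_\alpha).$$
We can write $Q=\operatorname{Re}(\zeta\otimes\zeta)$ with $\zeta$ null. Since $QB_S$ is symmetric and tracefree, $\zeta\circ B_S$ is a multiple of $\zeta$. The same holds for $T$. Hence $\operatorname{tr}(QN)=0$, and so $Q=0$, a contradiction.

In the exceptional case of [4,5] one has $\Phi=0$, and the non-zero eigenvalues of $Q$ are $\pm\phi$. That case is therefore excluded.

(b) If the map is injective, then $\mathcal M=0$. If $Q$ is definite, take $T$ null and contract the trace identity for $B_T^2$. This gives $Q(B_Te_\alpha,B_Te_\alpha)=0$. In both cases $B=0$, and Lemma 5 applies. □

The map in (b) is injective when $Z$ has non-zero constant curvature. So it is injective for all $Z$ outside a proper algebraic subset.

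**Proof of Theorem 2 for $q\le3$.** A non-zero curvature tensor in dimension at most three has non-zero Ricci tensor, so $Q\neq0$. If $B\neq0$ on an open set, Lemma 8 gives case (A), which contradicts Theorem 4(a). Hence $B=0$, and the metric has form (i). □

## 5 Codimension four with $Q\neq0$

**Lemma 9.** *If $q=4$ and $Q\neq0$ on an open set, then $B=0$ there.*

*Proof.* Suppose not. Case (A) of Lemma 8 is excluded by Theorem 4(a). We exclude the other cases in turn.

**Case (B).** Let $a,b,c,f$ denote horizontal vectors orthogonal to $e$. The trace identity reads
$$\langle Ce,e\rangle h(X,Y)+\operatorname{tr}(hC)\,e(X)e(Y)-e(Y)h(X,C^{\mathsf T}e)-e(X)h(Ce,Y)=0 .$$
So $B_Te=B_T^{\mathsf T}e=0$ for all $T$. By (3.1), $e$ is parallel in $H$ along the leaves.

Put $\Pi(V,a)=\langle\hat\nabla_Ve,a\rangle$. We have $Z(a,b,\cdot,\cdot)=0$, and for this pair
$$\Xi_V=\Pi(V,a)Z(e,b,\cdot,\cdot)+\Pi(V,b)Z(a,e,\cdot,\cdot).$$
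The first equation of (2.13), evaluated on $(c,f,e)$, gives
$$\Pi(c,a)h(f,b)-\Pi(c,b)h(f,a)-\Pi(f,a)h(c,b)+\Pi(f,b)h(c,a)=0 .$$
Contracting with $h^{-1}$ twice shows that $\Pi(c,a)=0$. The second equation of (2.13), with $U=c$, says that $(\Pi(e,a)+\tau(a))\,h(b,c)$ is symmetric in $a,b$. So $\Pi(e,a)=-\tau(a)$.

In terms of the Levi-Civita connection of spacetime, these results say that
$$\nabla_We=-\tau(e)\big(W-\langle W,e\rangle e\big)$$
for every tangent vector $W$. Hence $R(e,\cdot,e,\cdot)$ is a multiple of the metric on the whole orthogonal complement of $e$. Comparing its values on $D$ and on $e^\perp\subset H$ using (2.1), we find $h+Q=0$ on $e^\perp$. But $Q=-h/m$ there, so $h=0$, a contradiction.

**Case (C).** We may now assume that neither (A) nor (B) holds. Then Lemma 8 applies with the same plane $E$ to every null $T$ with $B_T\neq0$. So every $B_T$ has image in $E$. By (3.1) and the uniqueness of $E$, this plane is parallel along the leaves. By (2.8), $N$ also has image in $E$.

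**Case (C1).** Suppose that every $B_T$ annihilates $E^\perp$. Then there is a null field $u$ in the complexification of $E$ with $B_Tu=\mu_Tu$ and $B_T^{\mathsf T}u=\bar\mu_Tu$. Choose $T$ with $\mu_T\neq0$, and let $U,V\in E^\perp$.

Apply (2.9) to the pair $(U,u)$. Its right-hand side vanishes. The $E^\perp$ component gives $\nabla_Uu\propto u$. The inner product with $u$ gives $\langle\nabla_uU,u\rangle=0$, and so $\nabla_uu\propto u$. It also follows that $[u,U]$ is horizontal and orthogonal to $u$. Hence $R^H(u,U)u\propto u$.

By (2.10) and (2.1),
$$Z(u,U,u,V)=-Q(u,u)\langle U,V\rangle .$$
The trace over $E^\perp$ gives $(m-2)Q(u,u)=0$. So $k=0$ in the proof of Lemma 8, and $u$ lies in the kernel of $Z$, a contradiction.

**Case (C2).** The forms $F,\bar F$ span the decomposable lines in the span of the forms $Z(x,V,\cdot,\cdot)$ with $x\in E$. So the frame in (3.2) can be chosen smoothly. Define horizontal 1-forms
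$$a_1=\varphi\,(\hat\nabla\chi)(\bar v),\qquad a_2=\bar\varphi\,(\hat\nabla\bar\chi')(u),\qquad a_3=\kappa\,\chi(\hat\nabla u),\qquad a_4=\chi(\hat\nabla\bar u).$$
The tensor $Z$ annihilates the pairs $(\bar v,u)$ and $(u,\bar u)$. For these pairs we have, respectively,
$$\Xi=a_1\otimes F+a_2\otimes\bar F+a_3\otimes G,\qquad\Xi=\varphi\,a_4\otimes F-\bar\varphi\,\bar a_4\otimes\bar F .$$
The first equation of (2.13) gives
$$a_1(\bar u)=a_2(u)=a_4(\bar v)=a_4(\bar u)=0,\qquad a_1(\bar v)=a_3(u),\qquad a_2(v)=-a_3(\bar u).\tag{5.1}$$

We claim that
$$a_3(u)=a_3(\bar u)=a_4(u)=0.\tag{5.2}$$
This is a pointwise statement about the second fundamental form of $E$. We may therefore prove it in a frame adapted to $B_T$ at the given point. Since $\chi$ annihilates the image of every $B_S$, applying $\chi$ to (2.12) gives
$$\big(\kappa^{-1}a_3-\tau(u)\chi\big)\wedge\zeta+\big(a_4-\tau(\bar u)\chi\big)\wedge\bar\zeta=0 .$$
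By Cartan's lemma, both brackets lie in $\operatorname{span}(\zeta,\bar\zeta)$. If $\zeta\propto\chi$, this proves (5.2).

If $\zeta\propto\chi'$, it shows that $a_4(u)$ is a multiple of $a_3(\bar u)$, and that
$$a_3=a_3(u)\chi'+a_3(\bar u)\bar\chi'+\kappa\tau(u)\chi .$$
Put $n=\langle\chi',\bar\chi\rangle\neq0$, and recall that $\langle\chi',\chi'\rangle=\langle\chi',\chi\rangle=0$. From (3.2),
$$\Theta(u,v)=\Theta(u,\bar v)=0,\qquad\Theta(\bar v,v)=-\kappa\langle\chi,\bar\chi\rangle,\qquad\Theta(\bar v,\bar v)=\kappa\langle\chi,\chi\rangle .$$
Now use the second equation of (2.13) for the pair $(\bar v,u)$, with $U=v$ and $U=\bar v$. By (5.1), its left-hand sides are
$$-\langle a_1,\chi'\rangle-\langle a_3,\bar\chi\rangle=-2n\,a_3(u)-\kappa\tau(u)\langle\chi,\bar\chi\rangle,$$
$$-\langle a_2,\bar\chi'\rangle+\langle a_3,\chi\rangle=2\bar n\,a_3(\bar u)+\kappa\tau(u)\langle\chi,\chi\rangle .$$
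The right-hand sides equal the terms in $\tau(u)$. This proves (5.2).

Equations (5.1) and (5.2), with their conjugates, say that
$$\hat\nabla_{\bar u}\bar u\propto\bar u,\qquad\hat\nabla_{\bar u}\chi\propto\chi,\qquad\chi(\hat\nabla_V\bar u)=0\ \text{ whenever }\chi(V)=0 .$$
They also imply $\chi([\bar v,\bar u])=0$. In addition, $\chi(\hat\nabla_T\bar u)=0$, because $E$ is parallel along the leaves. So $\chi$ annihilates each of the three terms in
$$\hat R(\bar v,\bar u)\bar u=\hat\nabla_{\bar v}\hat\nabla_{\bar u}\bar u-\hat\nabla_{\bar u}\hat\nabla_{\bar v}\bar u-\hat\nabla_{[\bar v,\bar u]}\bar u .$$
Since $\chi$ annihilates $\bar v$ and $E$, equation (2.14) gives
$$0=\chi\big(Z(\bar v,\bar u)\bar u\big)=\bar\varphi\,\langle\chi,\bar\chi\rangle .$$
This contradicts $\varphi\neq0$. □

## 6 Codimension four with $Q=0$

Now $K=\lambda$, and $Z$ is the Weyl tensor. Equation (2.5) gives $\tau=0$, so $N=-\lambda$. We split $Z=W^++W^-$ into its self-dual and anti-self-dual parts on $H$.

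### 6.1 The splitting tensor is quaternionic

The Hodge dual of the cyclic identity is the trace identity for $W^+-W^-$. So $C\in\mathcal M$ if and only if $C$ obeys the trace identity for both $W^+$ and $W^-$.

Write $W^+=\sum w_i\,\omega_i\otimes\omega_i$, where the $\omega_i$ are the Kähler forms of anticommuting complex structures $J_i$ and $\sum w_i=0$. The trace identity becomes $\sum w_iJ_iCJ_i=0$. Decompose $C=C_0+\sum J_iC_i$, where $C_0$ and the $C_i$ commute with every $J_j$. Then the identity says that
$$w_iC_i=0\quad\text{for each } i.\tag{6.1}$$

**Lemma 10.** *Each of $W^\pm$ is either zero or invertible on an open dense set.*

*Proof.* Otherwise we may assume that $(w_i)=(0,w,-w)$ with $w\neq0$ on an open set. Then $W^+=w\operatorname{Re}(F\otimes F)$ with $F=\omega_2+i\omega_3$. The kernel $\Pi$ of $F$ is a totally null plane. It is preserved by every $B_T$, by (6.1). It is parallel along the leaves, by (3.1).

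We now argue as in the complex Goldberg–Sachs theorem [17]. Write $\nabla\omega_1=\bar a\otimes F+a\otimes\bar F$. Contracting the last two slots of (2.6) with $\omega_1$ gives $a\wedge F+\bar a\wedge\bar F=0$. The two terms have different types, so $a$ vanishes on $\Pi$. Hence $\Pi$ is parallel along $\Pi+D$, and $[\Pi,\Pi]\subset\Pi+D$.

For a basis $X,Y$ of $\Pi$, equation (2.14) now gives $Z(X,Y,X,Y)=0$. But anti-self-dual forms vanish on $\Pi$, so this component equals $\frac12w\bar F(X,Y)^2\neq0$. □

Choose the orientation so that $W^-$ is invertible. By (6.1), $B_T\in\mathbb R\oplus\Lambda^+$, and $B_T$ is a scalar unless $W^+=0$. Identify $H$ with the quaternions $\mathbb H$, so that $B_TX=\beta(T)X$ with
$$\beta=b+b_1i+b_2j+b_3k .$$
Equation (2.9) has the form $a(X)Y=a(Y)X$, with $a(X)=(\nabla_X\beta)(T)$. Setting $Y=1$ gives $a(X)=a(1)X$. Then $a(1)(XY-YX)=0$, so $a=0$. With (2.8), this gives
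$$\nabla_X\beta=0,\qquad(\nabla_T\beta)(S)=-\beta(S)\beta(T)-\lambda\langle S,T\rangle.\tag{6.2}$$
Put $\mathcal V=\mathbb R+\beta(D)$ and $c=\lambda+|b|^2$. Let $\Gamma=\lambda\,1\otimes1+\beta(e_A)\otimes\beta(e^A)$, regarded as a symmetric endomorphism of $\mathbb H$ with image in $\mathcal V$.

**Lemma 11.** *$\mathcal V$ is a subalgebra $\mathbb R$, $\mathbb C$ or $\mathbb H$, and $\Gamma$ is $c$ times the orthogonal projection onto $\mathcal V$. If $\mathcal V=\mathbb H$, then $c>0$.*

*Proof.* Let $\mathcal U=\mathcal V\cap\operatorname{Im}\mathbb H$. We may assume $\mathcal U\neq0$, so that $W^+=0$. Given $X,Y$, put $\iota=\operatorname{Im}(Y\bar X)$. Then
$$\langle[X,Y],T\rangle=-2\langle\beta(T),\iota\rangle,\qquad\langle R^D(X,Y)S,T\rangle=2\langle\beta(T),\beta(S)\iota\rangle .$$
By (2.10), the $\Lambda^+$ part of $R^H(X,Y)$ is $\xi=-\frac12\Gamma_{\mu\nu}\,\epsilon_\mu\iota\,\bar\epsilon_\nu$, where $\epsilon_\mu=1,i,j,k$.

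Since $\beta$ is horizontally parallel, $R(X,Y)\cdot\beta+\nabla_{[X,Y]}\beta=0$. Using (6.2), this becomes
$$[\xi,a]=2\big(\Gamma(a\iota)-a\,\Gamma\iota\big)\qquad\text{for all }a\in\mathcal U,\ \iota\in\operatorname{Im}\mathbb H.\tag{6.3}$$
Write $\Gamma1=c+\nu$ with $\nu\in\mathcal U$, and let $\mu$ be the block of $\Gamma$ on $\operatorname{Im}\mathbb H$. The real part of (6.3) is
$$\mu a=ca-\nu\times a .$$
We deduce that $\nu=0$ in each case.

- If $\dim\mathcal U=3$, it follows from the symmetry of $\mu$.
- If $\dim\mathcal U=2$, then $\nu\times a\in\mathcal U\cap\mathcal U^\perp$ for all $a\in\mathcal U$.
- If $\mathcal U=\mathbb Ri$, then $\mu i=ci$. Taking $\iota=j$ gives $\xi=-\langle\nu,i\rangle k$, and (6.3) says that $\xi$ commutes with $i$.

So $\Gamma$ has the stated form. In other words, the components of $\beta$ along $\mathcal U$ are independent, mutually orthogonal covectors on $D$, each of squared norm $c$. Since $D$ is Lorentzian, $\dim\mathcal U\ge2$ forces $c>0$.

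Finally, suppose that $\mathcal U=\operatorname{span}(i,j)$. Taking $a=i$ and $\iota=j$ gives $\xi=-cj/2$, and (6.3) reads $ck=-2ck$. This is impossible. □

By (6.2), $db$ vanishes when either argument lies in $D$. Also $db(X,Y)=2\langle\Gamma1,\iota\rangle=0$. So $b=d\log f$ for a function $f$ that is constant along $H$. If $\mathcal V=\mathbb C$, then (6.2) shows that the complex structure $i$ on $H$ is parallel.

### 6.2 The case $\mathcal V=\mathbb R$ or $c\neq0$

Let $L=\ker(\operatorname{Im}\beta)\subset D$. By Lemma 11, $L$ is non-degenerate and contains $\nabla f$. For a section $S$ of $L$, the imaginary part of (6.2) gives
$$\nabla_WS-b(S)W\in L$$
for every tangent vector $W$. So $L$ is totally geodesic, while $L^\perp$ is integrable and umbilic with mean curvature $-\nabla\log f$. Hence $g=g_L+f^2g_\Sigma$.

By (2.1), $g_L$ has constant curvature $\lambda$. The real part of (6.2) gives $\nabla df=-\lambda fg_L$. The Einstein equation then gives the stated Ricci tensor for $g_\Sigma$, with $c_0=cf^2$. If $\mathcal V=\mathbb R$, this is form (iia).

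Otherwise, rescale $f$ so that $c_0=\pm1$, and consider the cone $c_0\,d\varrho^2+\varrho^2g_\Sigma$. Its curvature is a multiple of $Z$. The kernel $\tilde D$ of the curvature is spanned by $\partial_\varrho$ and $D\cap L^\perp$, and is totally geodesic. The splitting tensor of $\tilde D$ is
$$\tilde\beta=d\varrho/\varrho+\operatorname{Im}\beta .$$
By Lemma 11, this is a conformal isomorphism $\tilde D\to\mathcal V$. It obeys (6.2) with $\lambda=0$, because the derivation of (6.2) from (2.8) and (2.9) did not depend on the rank or signature of $D$.

For $a\in\mathcal U$, define a skew endomorphism $J_a$ to be $a$ on $H$ and $\tilde\beta^{-1}a\tilde\beta$ on $\tilde D$. Suppose that $a$ is parallel along a curve. Then so is $J_a$, for the following reasons.

- In horizontal directions $\tilde\beta$ is parallel, and $B_{J_aT}=aB_T$.
- Along $\tilde D$, the tensor $\tilde\beta$ changes by right multiplication, which commutes with left multiplication by $a$.

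So the $J_a$ span a parallel bundle. This bundle is flat, because the curvature $Z=W^-$ commutes with each $J_a$. The cone is therefore locally (pseudo-)Kähler if $\mathcal V=\mathbb C$, and hyperkähler if $\mathcal V=\mathbb H$. These are forms (iib) and (iic).

### 6.3 The case $\mathcal V=\mathbb C$ and $c=0$

Here $\Gamma=0$. So $b_1$ is non-zero, null and orthogonal to $b$, and $\lambda=-|b|^2\le0$. The argument used for $b$ shows that the complex 1-form $\beta$ is closed. Write $\beta=d\log z$ with $z=z_1+iz_2$. Equations (6.2) and $\Gamma=0$ give, on the whole spacetime,
$$\nabla dz_a=-\lambda z_a\,g,\qquad\langle dz_a,dz_b\rangle=-\lambda z_az_b .$$

If $\lambda=0$, then $dz_1$ and $dz_2$ are parallel, null and orthogonal, so they are linearly dependent over the constants. After multiplying $z$ by a constant, we have $z=1+ir$. Set $g_0=g$.

If $\lambda=-1/l^2$, choose the phase of $z$ so that $z_1>0$, and put $t=l\log z_1$ and $r=z_2/z_1$. Then $g=dt^2+e^{2t/l}g_0$ with $g_0$ Ricci-flat. We restrict to a level set of $t$, and replace $D$ by $D\cap\ker dt$.

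In either case, $dr$ is a non-zero parallel null form for $g_0$, and
$$\beta=\frac{i\,dr}{1+ir}.$$
By (2.11), the connection on $D$ is flat. Choose a parallel frame $\nabla r,\ n,\ e_I$ of $D$. Here $n$ is null with $dr(n)=1$, and the $e_I$ are orthonormal and orthogonal to $\nabla r$ and $n$. Since $\beta(e_I)=0$, the $e_I$ are parallel in spacetime, so $e_I=\nabla x^I$.

We also have $\nabla_Tn=0$ and $\nabla_Xn=(r+i)X/(1+r^2)$. It follows that $h=g_0|_H/(1+r^2)$ and the complex structure $i$ descend to the space of leaves. It also follows that $dn^\flat=2\omega$, where $\omega=h(i\,\cdot,\cdot)$. So $n^\flat=dw+A$ with $dA=2\omega$.

The Levi-Civita connection of $h$ is the horizontal part of $\nabla$, so $h$ is Kähler. The $D$-part of $[X,Y]$ is a multiple of $\nabla r$, on which $\beta$ vanishes. Hence the curvature of $h$ is $R^H$, which equals $Z$ by (2.10). So $h$ is Ricci-flat, and we have form (iii).

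### 6.4 Proof of Theorem 2

The classification follows from Section 4, Lemmas 5 and 9, and Sections 6.1–6.3. It remains to prove the converse. It suffices to find a Lorentzian distribution of rank at least three whose null vectors are all multiple WANDs, since such a distribution contains non-geodesic null fields.

In (i), the Weyl tensor is invariant under all boosts tangent to $L$. So every null vector tangent to $L$ is a multiple WAND.

In (ii), the warped product formulae show that the curvature is the sum of the constant curvature tensor with curvature $\lambda$ and the Weyl tensor of $f^2g_\Sigma$. Hence $g$ is Einstein, and its Weyl tensor annihilates $TL$. In (b) and (c) it also annihilates the Reeb fields $J_a\partial_\varrho$, because the curvature of the cone does. These vectors span a Lorentzian distribution of rank $d-4\ge3$.

In (iii), let $\theta$ be an orthonormal coframe for $h$. Use the coframe
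$$dr,\qquad dw+A,\qquad dx^I,\qquad(1+ir)\theta$$
for $g_0$. Cartan's first structure equation is solved by the connection forms of $h$ on the last block, together with $\nabla\partial_r=i\theta$ and $\nabla\partial_w=\nabla\partial_I=0$. The only non-zero curvature forms are then those of $h$. As $(1+ir)^{-1}=(1-ir)/(1+r^2)$, the Ricci tensor of $g_0$ is a combination of the Ricci tensor and the Ricci form of $h$. It therefore vanishes. The Weyl tensor annihilates $\partial_r$, $\partial_w$ and $\partial_I$, and also $\partial_t$ in the warped version. □

## 7 Discussion

In six dimensions, Corollary 3 characterizes non-geodesic multiple WANDs by symmetry. Generically they exist precisely when the spacetime is a warped product with a maximally symmetric Lorentzian fibre of dimension at least three. The Einstein equation on the base remains to be solved. One should not expect a closed form, since this class includes the analytically continued static axisymmetric solutions described in [4].

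Seven is the lowest dimension in which this characterization fails. If the Weyl tensor is non-zero, then the leaf symmetries do not all extend in (iia) with $f$ non-constant, and $H$ is not integrable in (iib) or (iii). A simple example of (iib) is the product of a time direction with the conifold. The quaternionic family (iic) first appears in eight dimensions.

The proof of the converse does not depend on the dimension of $\Sigma$ or $h$, so families (ii) and (iii) have analogues with larger $q$. We have not classified the case $q\ge5$, which can occur for $d\ge8$. Sections 2 and 4 and Lemmas 6 and 7 apply there, and Theorem 4(b) settles the algebraically generic case. What is missing is a replacement for the normal forms of Lemma 8 and Section 6.1.
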